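# Optimal multi-Hamiltonian families for rational r-matrix systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harnad and Hurtubise gave an $(n+3)$-dimensional linear family of Poisson structures on the $r\times r$ matrix polynomials of degree at most $n$. The quotient by conjugation carries an $(n+6)$-dimensional family of Mukai structures. For each $n\ge3$ and all but finitely many $r$, we determine how much of this family lifts to the matrix polynomials. A subfamily of dimension $n+4$ always lifts. This is optimal, even among arbitrary holomorphic lifts, unless $r\equiv0,\pm1 \pmod{n+2}$. In these three classes the whole family lifts, with at most finitely many exceptions.

## 1. Introduction

Fix $r\ge2$ and $n\ge3$, and put $N=n+2$. Let $P_m$ denote the polynomials in $\lambda$ of degree at most $m$, viewed as sections of $\mathcal O(m)$ on $\mathbb P^1$. The rational case of Theorem 1 of [HH] relates three levels of Poisson spaces:

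- (a) the space $\mathcal M=gl_r\otimes P_n$ of matrix polynomials $\phi(\lambda)$;
- (b) its quotient $\mathcal N$ by conjugation, a space of sheaves on spectral curves in the total space $T$ of $\mathcal O(n)$;
- (c) the Hilbert scheme $Hilb^g(T)$, where $g$ is the genus of the spectral curves.

The Poisson structures on $T$ form the $(n+6)$-dimensional space
$$\Theta=\{(a(\lambda)+b(\lambda)z)\,\partial_\lambda\wedge\partial_z:\ a\in P_N,\ b\in P_2\}.$$
Each $\theta=a+bz$ induces a Mukai structure at level (b) [Bo] and a Poisson structure at level (c). At level (a), the theorem of [HH] covers the $(n+3)$-dimensional subspace $W$ on which $\deg a\le n+1$ and $b$ is constant. A remark after their formula (2.43) notes that the Jacobi identity fails for $\theta=\lambda z$, with no natural repair in sight. In their elliptic and trigonometric cases all Poisson structures of the surface already appear, so the question concerns the rational case.

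A *lift* of $\theta$ is a holomorphic bivector on $\mathcal M$ which projects to the Mukai structure over the locus of smooth spectral curves. No invariance is required. A subspace of $\Theta$ *lifts* if its members have Poisson lifts depending linearly on $\theta$. For $\nu\in\mathbb P^1$, let $W_\nu$ be the $(n+4)$-dimensional space of those $\theta$ which vanish on the fibre over $\nu$. Thus $W_\infty=W\oplus\mathbb C\lambda z$.

**Theorem 1.** *(i) Each $W_\nu$ lifts. For each of the lifted brackets, conjugation is a Poisson action of a Poisson–Lie group.*

*(ii) The whole of $\Theta$ lifts if, modulo $N$,*
$$r\equiv0,\qquad\text{or}\qquad r\equiv-1,\ \ r\ge N^2-1,\qquad\text{or}\qquad r\equiv1,\ \ r\ge(N^2-1)^2.\tag{1.1}$$

*In both cases the lifted brackets are polynomial of degree at most two. The maps from (a) to (b) to (c) are Poisson for every member of the family, and the divisor coordinates at level (c) are Nijenhuis coordinates for it.*

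The congruences reflect an actual obstruction.

**Theorem 2.** *Suppose that $\theta\in\Theta$ vanishes on no fibre of $T$.*

*(i) If $r\not\equiv0,\pm1\pmod N$, then $\theta$ has no Poisson lift.*

*(ii) For any $r$, it has no Poisson lift for which conjugation is a Poisson action.*

**Corollary.** *The largest dimension of a subspace of $\Theta$ which lifts is $n+6$ under (1.1). It is $n+4$ if $r\not\equiv0,\pm1\pmod N$, and is then attained only by the $W_\nu$. If conjugation is required to be a Poisson action, it is $n+4$ for every $r$.*

In particular, the optimum is $n+4$ for $2\le r\le n$, and $n+6$ for $r=n+2$. For each $n$, finitely many ranks $r\equiv\pm1$ remain undecided for unrestricted lifts. They are listed at the end of section 3.

The linear brackets in $W$ go back to [RS]. Inoue and Konishi [IK], extending Beauville [Be], treat all $a\in P_N$ with $b=0$, but on the quotient. The comparison theorem of [BBG] also concerns level (b). Other compatible brackets on spaces of matrices appear in [DM], [Ts], [ST] and [PS]. The lift of $\lambda z$ by itself is a bracket of a known type [FM], obtained by the fusion of [AKM]. To our knowledge, neither a lift of $\Theta$ nor an obstruction to lifting was known.

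Two further ideas are borrowed. The construction uses the Cremmer–Gervais $r$-matrices in their divided-difference form [EH], [OP]. The obstruction uses a descent on the rank, modelled on the castling transform [SK] and on the reduction of rigid local systems [Ka], [CB].

Section 2 constructs the lifts. Section 3 proves Theorem 2 and the Corollary. Section 4 writes out the brackets in rank $n+2$.

## 2. Lifts to the matrix polynomials.

### a) The reduced brackets

For $\theta=a+bz$, put $\psi=a+b\phi\in gl_r\otimes P_N$. Every covector on $\mathcal M$ is a finite sum of differentials $\alpha=(\xi,\mu)$ of functions $\operatorname{tr}\xi\phi(\mu)$. Set $c=[\phi(\mu),\xi]$. A sum of such covectors is conormal to the conjugation orbit exactly when $\sum c=0$. On conormal covectors the Mukai tensor is
$$\Lambda_\theta\Big(\sum\alpha\Big)(\lambda)=\sum\frac{[\phi(\lambda),\psi(\mu)\xi]-\psi(\lambda)c}{\lambda-\mu}.\tag{2.1}$$
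This is formula (2.37) of [HH], applied to the cocycle $\sum\xi/(\lambda-\mu)$, after subtracting a coboundary. So a bivector is a lift exactly when it agrees with (2.1) on pairs of conormal covectors at generic $\phi$. By analytic continuation it then does so at every $\phi$ with scalar centraliser.

Möbius transformations act compatibly on $T$ and $\mathcal M$. So do the shifts $z\mapsto z+p$, $\phi\mapsto\phi+p$, for $p\in P_n$. The next lemma uses the shifts to reduce the Jacobi identity to the case $a=0$.

**Lemma (2.2)** *A quadratic form on $\Theta$ which vanishes at all $b(z-p)$, with $b\in P_2$ and $p\in P_n$, is zero. The same holds on $W_\infty$, with $b\in P_1$.*

**Proof:** Rescaling $p$ shows that the form vanishes at each $bz$ and each $bp$, and that its polarisation vanishes on $(bz,bp)$. Every $a$ is a product $bp$. For generic $a$, the divisors $b$ of $a$ span $P_2$, respectively $P_1$. Hence the mixed part vanishes too. ∎

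### b) Some r-matrices

For an action of a general linear group, the *current* of a covector is its image in the dual of the Lie algebra, identified with a matrix by the trace. For skew $t\in gl_k\otimes gl_k$, write $t(x,y)=\operatorname{tr}((x\otimes y)t)$. Evaluating $t$ on currents gives a bivector. Its Jacobiator is
$$CYB(t)=[t_{12},t_{23}]+[t_{23},t_{31}]+[t_{31},t_{12}]$$
evaluated on currents, up to a universal constant which we suppress. When $t$ is added to an invariant bivector, the Jacobiators add.

Let $\mathsf P$ be the permutation of two factors, and $\Omega=[\mathsf P_{12},\mathsf P_{23}]$. Up to sign, $\Omega(x,y,w)=\operatorname{tr}x[y,w]$. For commuting actions of $Gl_r$ with currents $J_i$, and skew constants $\kappa_{ij}$, the bivector $\sum\kappa_{ij}\operatorname{tr}(J_iJ'_j)$ therefore has Jacobiator
$$\sum(\kappa_{ij}\kappa_{jl}+\kappa_{jl}\kappa_{li}+\kappa_{li}\kappa_{ij})\,\Omega(J_i,J'_j,J''_l).\tag{2.3}$$

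For $b=b_0+b_1\lambda+b_2\lambda^2$, set
$$b(\lambda,\mu)=b_0+\tfrac12b_1(\lambda+\mu)+b_2\lambda\mu,\qquad \kappa=\frac{b(\lambda,\mu)}{\lambda-\mu},\qquad \epsilon^2=\tfrac14b_1^2-b_0b_2 .$$
With $\kappa_{ij}=\kappa(\lambda_i,\lambda_j)$ one has
$$\kappa_{12}\kappa_{23}+\kappa_{23}\kappa_{31}+\kappa_{31}\kappa_{12}=-\epsilon^2.\tag{2.4}$$
Indeed, Möbius covariance reduces this to $b=\lambda$, where it is the addition formula for $\coth$.

Identify $\mathbb C^k\otimes\mathbb C^k$ with the polynomials of degree less than $k$ in each of two variables. The Cremmer–Gervais operator $t_b^{(k)}=\kappa\cdot(1-\mathsf P)$ preserves this space. It is skew, and it is *linear in $b$*. It satisfies
$$CYB(t)=\epsilon^2\Omega.\tag{2.5}$$
To check this, note that
$$t_{12}t_{23}=\kappa_{12}\kappa_{23}(1-\mathsf P_{23})+\kappa_{12}\kappa_{31}(\mathsf P_{12}-\mathsf P_{12}\mathsf P_{23}).$$
The cyclic sum of these is $-\epsilon^2(1-\mathsf P_{12}\mathsf P_{23})$. The reversed products sum to $-\epsilon^2(1-\mathsf P_{23}\mathsf P_{12})$.

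We also need Sklyanin's bracket on rectangular matrix polynomials $\Psi$ of bounded degree. The differential of $\operatorname{tr}\zeta\Psi(\mu)$ determines $L=\Psi(\mu)\zeta$ and $R=\zeta\Psi(\mu)$. From now on, primes refer to a second covector, placed at $\lambda$. The bracket is
$$\kappa\,(\operatorname{tr}R'R-\operatorname{tr}L'L)+t^R(R',R)-t^L(L',L).\tag{2.6}$$
It is Poisson if the constant tensors $t^L,t^R$ satisfy (2.5). This follows from (2.3) and (2.4), by testing the Jacobi identity on functions of $\Psi(\lambda_1),\Psi(\lambda_2),\Psi(\lambda_3)$ with distinct $\lambda_i$.

### c) Auxiliary columns

For $k\ge0$, let $\mathcal M_k$ be the space of pairs $(\phi,u)$, where $u(\lambda)$ is an $r\times k$ matrix polynomial of degree at most $N-1$. The group $Gl_r\times Gl_k$ acts by $(\phi,u)\mapsto(g_1\phi g_1^{-1},g_1ug_2^{-1})$. For the differential $\alpha$ of $\operatorname{tr}\xi\phi(\mu)+\operatorname{tr}\eta u(\mu)$, put
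$$c=[\phi(\mu),\xi],\qquad e=u(\mu)\eta,\qquad h=\eta u(\mu),\qquad J=c+e.$$
Its two currents are $J$ and $-h$. Define $B_\theta$ by
$$\begin{aligned}(\lambda-\mu)B_\theta(\alpha',\alpha)={}&-\operatorname{tr}(J'\psi(\mu)\xi)-\operatorname{tr}(J\psi(\lambda)\xi')\\&+\operatorname{tr}(\eta'\psi(\lambda)\xi u(\mu))+\operatorname{tr}(\eta\psi(\mu)\xi'u(\lambda))\\&+b(\lambda,\mu)(\operatorname{tr}c'c-\operatorname{tr}e'e+\operatorname{tr}h'h).\end{aligned}\tag{2.7}$$
The right side is symmetric in the two covectors. It vanishes at $\lambda=\mu$, because there
$$\operatorname{tr}(c'\xi+c\xi')=0,\qquad \operatorname{tr}(c'\phi\xi+c\phi\xi')=\operatorname{tr}c'c.$$
So $B_\theta$ is skew and polynomial in $\lambda,\mu$. Its degree in $\lambda$ is at most $N-1$ in the terms with $\eta'$. It is at most $n$ in the terms with $\xi'$, except for $-\lambda^{N-1}\operatorname{tr}(J\psi_N\xi')$, where $\psi_N$ is the coefficient of $\lambda^N$ in $\psi$. Hence
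$$\widehat B_\theta=B_\theta+\lambda^{N-1}\operatorname{tr}(J\psi_N\xi')-\mu^{N-1}\operatorname{tr}(J'\psi_N\xi)$$
is a bivector on $\mathcal M_k$. It is linear in $\theta$ and invariant under $Gl_r\times Gl_k$. It is compatible with shifts, since $\phi$ enters only through $\psi$ and $c$. It agrees with $B_\theta$ when $\sum J=\sum J'=0$.

When $\eta=\eta'=0$, the expression $B_\theta$ differs from the pairing of $\alpha'$ with (2.1) by $-\frac12\dot b(\lambda)\operatorname{tr}c'c$, where $\dot b=db/d\lambda$. This sums to zero on conormal covectors. Thus $\widehat B_\theta$ *gives the Mukai bracket on invariant functions of $\phi$.*

For $\theta=bz$, put $L=\phi(\mu)\xi+e=\xi\phi(\mu)+J$. Using $b(\lambda)=b(\lambda,\mu)+\frac12(\lambda-\mu)\dot b(\lambda)$, we rewrite (2.7) as
$$\begin{aligned}B_{bz}={}&\kappa\big(\operatorname{tr}(\xi'\phi(\lambda)\xi\phi(\mu))+\operatorname{tr}h'h-\operatorname{tr}L'L\big)\\&+\frac{b(\lambda)\operatorname{tr}(\eta'\phi(\lambda)\xi u(\mu))+b(\mu)\operatorname{tr}(\eta\phi(\mu)\xi'u(\lambda))}{\lambda-\mu}\\&+\tfrac12\dot b(\mu)\operatorname{tr}(J'\phi(\mu)\xi)-\tfrac12\dot b(\lambda)\operatorname{tr}(J\phi(\lambda)\xi').\end{aligned}\tag{2.8}$$

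**Proposition (2.9)** *For every $\theta\in\Theta$, the bracket $\widehat B_\theta+t_b^{(k)}(h',h)$ satisfies the Jacobi identity on $gl_r$-invariant local functions on $\mathcal M_k$.*

**Proof:** The Jacobiator of three such functions at a point is a quadratic form in $\theta$. By shifts and Lemma (2.2), it suffices to treat $\theta=bz$ with $b\neq0$.

Factor $b=\ell_1\ell_2$ with $\ell_i\in P_1$, and choose the sign of $\epsilon$ so that
$$\kappa+\epsilon=\frac{\ell_1(\lambda)\ell_2(\mu)}{\lambda-\mu},\qquad\kappa-\epsilon=\frac{\ell_1(\mu)\ell_2(\lambda)}{\lambda-\mu}.$$
Consider the $r\times(r+k)$ matrix $\Psi=(\ell_2\phi,\ u)$. Our covector has left matrix $L$, and its right matrix has blocks
$$R_{11}=\xi\phi(\mu),\quad R_{12}=\xi u(\mu)/\ell_2(\mu),\quad R_{21}=\ell_2(\mu)\eta\phi(\mu),\quad R_{22}=h.$$
In (2.6) take $t^L=t_b^{(r)}$ and
$$t^R(R',R)=t_b^{(r)}(R'_{11},R_{11})+t_b^{(k)}(R'_{22},R_{22})+\epsilon\,(\operatorname{tr}R'_{21}R_{12}-\operatorname{tr}R'_{12}R_{21}).$$
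In operator form, (2.5) reads $[tx,ty]-t([tx,y]+[x,ty])=-\epsilon^2[x,y]$. The operator $t^R$ solves it on block diagonal matrices and is $\pm\epsilon$ on the two off-diagonal blocks, so it solves it on $gl_{r+k}$.

The resulting bracket (2.6) is the sum of the first two lines of (2.8), of $t_b^{(k)}(h',h)$, and of
$$t_b^{(r)}(L'-J',L-J)-t_b^{(r)}(L',L).$$
No denominator $\ell_2$ remains. So the matrices $\Psi$ of our form are a Poisson subspace, and we have a Poisson bracket on $\mathcal M_k$.

The last display and the third line of (2.8) vanish on invariant functions. On such functions our Poisson bracket therefore equals the bracket of the statement. The latter is $Gl_r$-invariant, so these functions are closed under it, and the Jacobi identity follows. ∎

### d) The families $W_\nu$

By a Möbius transformation we may take $\nu=\infty$. Then $b_2=0$, $\psi_N=0$, and we take $\epsilon=b_1/2$. On $\mathcal M=\mathcal M_0$ set
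$$\pi_\theta=B_\theta+b_1\,t_\lambda^{(r)}(c',c).\tag{2.10}$$
This is a lift, linear in $\theta$ and of degree at most two in $\phi$. For $\theta=bz$, with $L=\phi(\mu)\xi$ and $R=\xi\phi(\mu)$, formula (2.8) becomes
$$B_{bz}=\kappa(\operatorname{tr}R'R-\operatorname{tr}L'L)+\epsilon(\operatorname{tr}L'R-\operatorname{tr}R'L).$$
Apply (2.3) to the currents $L$ and $-R$ at three distinct points. Every coefficient is $-\epsilon^2$. For three currents on the same side this is (2.4), and in the mixed cases the terms containing $\kappa$ cancel.

The Jacobiator of $B_{bz}$ is thus $-\epsilon^2\Omega$ evaluated on the currents $c=L-R$. The second term of (2.10) cancels it. By shifts and Lemma (2.2), $\pi_\theta$ is Poisson for all $\theta\in W_\infty$. Since $B_\theta$ is invariant, conjugation is a Poisson action for the coboundary Poisson–Lie structure defined by $b_1t_\lambda^{(r)}$. This gives Theorem 1(i).

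### e) The whole family

Condition (1.1) says that
$$r=(N^2-1)m+Ny,\qquad m\in\{0,\,1,\,N^2-1\},\quad y\ge0.$$
Put $k=Nm+y$, so that $r=Nk-m$. We realise $\mathcal M$ as a transversal in $\mathcal M_k$.

Write $\mathbb C^k=Z\oplus Y$, where $Z=K\otimes\mathbb C^N$, $\dim K=m$ and $\dim Y=y$. Embed $K$ in $\mathbb C^k\otimes\mathbb C^N$ by $v\mapsto\sum_i(v\otimes e_i)\otimes e_i$. The $N$ coefficients of a polynomial $u$ form a linear map $\mathbb C^k\otimes\mathbb C^N\to\mathbb C^r$. Fix $u_0$ for which this map is onto, with kernel $K$.

**Lemma (2.11)** *There is a subalgebra $\mathfrak h\subset gl_k$ with the following properties.*

1. *The infinitesimal action at $u_0$ maps $gl_r\oplus\mathfrak h$ onto the space of all $u$, with kernel $\mathbb C\cdot(1,1)$.*
2. *The algebra $gl(Y)$ normalises $\mathfrak h$.*
3. *On $\mathfrak h^\perp$, the form $\Omega$ equals its value on the $gl(Y)$-blocks.*

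**Proof:** For $m=0$ take the scalars. For $m>0$, suppose we have a parabolic subalgebra $\mathfrak q\subset gl(Z)$ with
$$gl(K)+\mathfrak q=gl(Z),\qquad gl(K)\cap\mathfrak q=\mathbb C.\tag{2.12}$$
Let $\mathfrak h$ consist of those $x$ which preserve $Y$, induce an element $\bar x\in\mathfrak q$ on $\mathbb C^k/Y=Z$, and act on $Y$ as the scalar $\operatorname{tr}\bar x/\dim Z$.

The stabiliser of $u_0$ in $gl_r\oplus gl_k$ projects isomorphically onto the set of $x\in gl_k$ which preserve $Z$ and act there through $gl(K)$. By (2.12), this set meets $\mathfrak h$ in the scalars. Also
$$\dim\mathfrak h-1=(N^2-1)m^2+yNm=mr,\qquad r^2+mr=rNk.$$
This gives 1. Property 2 holds because $[gl(Y),\mathfrak h]\subset Hom(Z,Y)\subset\mathfrak h$.

Since $\mathfrak h$ contains $Hom(Z,Y)$ and $\mathfrak q\cap sl(Z)$, the elements of $\mathfrak h^\perp$ preserve $Y$, and their $Z$-blocks lie in the sum of the scalars and the nilradical of $\mathfrak q$. The form $\Omega$ vanishes on that sum. This gives 3.

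It remains to find $\mathfrak q$. For $m=1$ take $\mathfrak q=gl_N$. For $m=N^2-1$ use the case $(m,y)=(1,0)$ just proved, in which the rank is $N^2-1$, $k=N$ and $\mathfrak h=gl_N$. There $u_0$ embeds $\mathbb C^N$ in $\mathbb C^{N^2-1}\otimes\mathbb C^N$. Property 1 says precisely that the stabiliser $\mathfrak q$ of this subspace satisfies (2.12). ∎

By property 1, local functions on $\mathcal M=\mathcal M\times\{u_0\}$ extend uniquely to local functions on $\mathcal M_k$ invariant under $gl_r\oplus\mathfrak h$. Place $t_b^{(y)}$ in $gl(Y)\otimes gl(Y)$, and give these functions the bracket
$$\widehat B_\theta+t_b^{(y)}(h',h).\tag{2.13}$$
They are closed under it, by property 2. By Proposition (2.9), the Jacobiator of $\widehat B_\theta$ on them is $-\epsilon^2\Omega$, evaluated on their $gl_k$-currents. These currents lie in $\mathfrak h^\perp$, so by property 3 the second term of (2.13) cancels the Jacobiator.

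We obtain a Poisson structure $\pi_\theta$ on all of $\mathcal M$, linear in $\theta$. An invariant function of $\phi$ is its own extension and has $\eta=0$, so $\pi_\theta$ is a lift. In general, the $\eta$-component of the extension of a constant covector is linear in $\phi$. By (2.7), $\pi_\theta$ then has degree at most two. This gives Theorem 1(ii).

### f) Divisor coordinates

The map from level (b) to level (c) is defined locally. One twists the sheaves to degree $g$ by a line bundle defined near the spectral curves, and takes the divisor $\sum(\lambda_i,z_i)$ of the unique section. By Proposition (2.52) of [HH], this map is Poisson for $\theta\in W$, and hence for $\theta$ in any Möbius translate of $W$. These translates span $\Theta$, so it is Poisson for all $\theta$.

At level (c) the tensor is
$$\sum_i(a(\lambda_i)+b(\lambda_i)z_i)\,\partial_{\lambda_i}\wedge\partial_{z_i}.$$
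So $d\lambda_i,dz_i$ are eigenvectors of the recursion operator of any two members of the family. This is the definition of Nijenhuis coordinates in [HH], and Theorem 1 is proved.

## 3. Obstructions.

### a) Linearisation at scalar matrices

We use Saito's division lemma [Sa] in the following form. Let $v_1,\dots,v_l$ be polynomial vector fields on an affine space, independent outside a set of codimension at least three. Then a polynomial bivector $\delta$ with $\delta\wedge v_1\wedge\dots\wedge v_l=0$ equals $\sum v_i\wedge w_i$ for some polynomial vector fields $w_i$.

This applies to the linear vector fields generating the action of $pgl_r$ on $\mathcal M$. Indeed, a non-scalar centraliser contains a non-trivial idempotent or a non-zero nilpotent. These form finitely many conjugacy classes $O$. The $\phi$ commuting with some member of $O$ have codimension at least $(n+1)\dim O-\dim O\ge6$.

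**Proposition (3.1)** *Suppose that $\theta$ vanishes on no fibre and has a Poisson lift $\pi$. Then there is a field extension $E/F$ of degree $N$, in characteristic zero, and an $F$-subalgebra $\mathfrak m$ of $sl_r(E)$ such that*
$$sl_r(E)=sl_r(F)\oplus\mathfrak m.$$
*If conjugation is a Poisson action for $\pi$, then $sl_r(F)$ normalises $\mathfrak m$.*

**Proof:** Fix $p\in P_n$, write $\phi=p+x$, and expand $\pi=\pi^0+\pi^1+\cdots$ in powers of $x$. The conormal spaces do not change when $x$ is rescaled, so the lifting condition holds degree by degree. The division lemma gives $\pi^0=0$. Hence $\pi^1$ is a linear Poisson structure. By (2.1) it lifts $\tilde a=a+bp$.

Since $a,b$ have no common zero on $\mathbb P^1$, the polynomial $a+bp$ has degree $N$ in $\lambda$ and is irreducible in $(\lambda,p)$. For generic $p$ it has distinct roots $\lambda_1,\dots,\lambda_N$, and the monodromy permutes them transitively.

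The coordinates $y_i=x(\lambda_i)/\dot{\tilde a}(\lambda_i)$ identify $\mathcal M$ with $\{\sum y_i=0\}\subset gl_r^N$. They identify $\mathcal M^*$ with the quotient of $gl_r^N$ by the diagonal. On conormal covectors, (2.1) for $\tilde a$ becomes $\sum\operatorname{tr}y_i[\xi_i',\xi_i]$.

Let $w:gl_r^N\to pgl_r$ be a linear map which is the natural projection on the diagonal. It defines a linear lift of $\tilde a$: represent two classes in $\ker w$, and take the class of their commutator. Changing $w$ by $v:\mathcal M^*\to pgl_r$ changes the bracket of $\alpha,\beta$ by
$$v(\beta)\cdot\alpha-v(\alpha)\cdot\beta.$$
By the division lemma, every linear lift arises in this way.

As a $pgl_r$-module, $\mathcal M^*$ is a sum of $n+1$ copies of $gl_r$. Taking $\alpha,\beta$ in different copies shows that the last display determines $v$. So $\pi^1$ comes from a unique $w$.

For representatives in $\ker w$, put $\omega(\alpha,\beta)=w([\alpha,\beta])$. The Jacobi identity for $\pi^1$ reads
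$$\omega(\alpha,\beta)\cdot\gamma+\omega(\beta,\gamma)\cdot\alpha+\omega(\gamma,\alpha)\cdot\beta=0.$$
Take each of $\alpha,\beta$ in one copy of $gl_r$, and $\gamma$ in a copy different from both. We get $\omega=0$, so $\ker w$ is a subalgebra.

Now let $F$ be the field of meromorphic functions of $p$, and $E=F[\lambda]/(a+bp)$. By transitivity of the monodromy, $E$ is a field. In the basis $1,\lambda,\dots,\lambda^{N-1}$, the map $w$ is the unique solution of linear equations with meromorphic coefficients. So it is an $F$-linear map $gl_r(E)\to pgl_r(F)$. Take $\mathfrak m=\ker w\cap sl_r(E)$.

For a Poisson action, the Lie derivative of $\pi$ along a generating field is a sum of wedge products of generating fields, and so is quadratic in $x$. Then $\pi^1$ is invariant, and $w$ is equivariant by uniqueness. ∎

Theorem 2(ii) follows. A complement $\mathfrak m$ normalised by $sl_r(F)$ would be a non-trivial ideal of $sl_r(E)$, which is a simple Lie algebra over $F$.

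### b) Complementary subalgebras

Theorem 2(i) follows from Proposition (3.1) and the next statement.

**Theorem (3.2)** *Let $E/F$ be a field extension of degree $N\ge5$ in characteristic zero. If $sl_r(F)$ has a complementary $F$-subalgebra in $sl_r(E)$, then $r\equiv0,\pm1\pmod N$.*

The descent requires a wider class of objects. An *$r$-germ* is a formal symplectic manifold $(X,o)$ over $F$, of dimension $2(r^2-1)$, with a Hamiltonian action of the $F$-Lie algebra $sl_r(E)$, such that:

- the moment map of $sl_r(F)$ vanishes at $o$;
- the map $sl_r(F)\to T_oX$ is injective.

The image of $sl_r(F)$ in $T_oX$ is then Lagrangian. A complement $\mathfrak m$ gives an $r$-germ, namely the cotangent bundle of the formal homogeneous space with isotropy $\mathfrak m$, at the zero covector.

We write $/\!\!/$ for symplectic reduction at level zero by a Lie algebra acting freely. Using $\operatorname{Tr}_{E/F}\operatorname{tr}$, we regard the moment map as a matrix $A\in sl_r(E\otimes\mathcal O_X)$. Over an algebraic closure $\bar F$, objects defined over $E$ split into $N$ conjugate factors.

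**Proof:** Let $r\not\equiv0,\pm1$ be minimal such that an $r$-germ $X$ exists. Put $V=F^r$ and $V_E=E^r$.

*i) The moment map has small rank.* Work over the fraction field of $\mathcal O_X$. The Kirillov form of $A$ is pulled back from the symplectic form. So the centraliser $\mathfrak z$ of $A$ in $gl_r$ satisfies
$$N(r^2-\dim\mathfrak z)\le2(r^2-1).$$
One has $\dim\mathfrak z=\sum d_i^2$, where the $d_i$ are the parts of the partitions dual to the Jordan types of $A$. They sum to $r$. The largest one, $d_1$, is the dimension of an eigenspace $\ker(A-\gamma)$.

We get $d_1r\ge\sum d_i^2>3r^2/5$, so $d_1>r/2$. The eigenvalue $\gamma$ is therefore unique, and lies in the fraction field of $E\otimes\mathcal O_X$. Put $s_0=r-d_1$. It is positive, because the action is non-trivial. From $\sum d_i^2\le d_1^2+s_0^2$ we obtain
$$Ns_0(r-s_0)\le r^2-1.\tag{3.3}$$
Thus $r\ge N-1$, and the congruence assumption gives $r\ge N+2\ge7$. Since $N\ge5$ and $s_0<r/2$, (3.3) also gives $s_0<0.28\,r$. Consequently
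$$r-3s_0\ge2,\qquad Ns_0<1.4\,r.\tag{3.4}$$

*ii) The stabiliser contains a large block.* Let $H$ and $H'$ be the kernels of $A-\gamma$ on vectors and on covectors. Differentiating $(A-\gamma)v=0$ gives $f\,d(A-\gamma)\,v=0$ for $v\in H$, $f\in H'$. So $\operatorname{tr}(x\,dA)=0$ for traceless $x\in H\otimes H'$. This means that such $x$ lie in the kernel of the infinitesimal action at the generic point.

Specialise to $o$, setting the coordinates of $X$ to zero one at a time. The subspaces $H,H'$ have limits, since Grassmannians are proper. The trace stays non-zero on $H\otimes H'$, since $2d_1>r$. We obtain $E$-subspaces $H\subset V_E$ and $H'\subset V_E^*$ of dimension $r-s_0$, such that the traceless part of $H\otimes H'$ fixes $o$.

The pairing between $H$ and $H'$ has rank $d\ge r-2s_0\ge s_0+2$. Hence there is a splitting $V_E=B\oplus C$, with $\dim_EB=d$, such that $sl(B)$ fixes $o$.

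*iii) Normal form for the block.* The subspace $sl_r(E)\cdot o$ of $T_oX$ contains a Lagrangian subspace. So the quotient of $T_oX$ by it is dual to one of its own subspaces. It is also a quotient of $sl(V_E)/sl(B)$. Therefore the only irreducible $sl(B)$-modules in $T_oX$ are $B$, $B^*$ and the trivial one. As $d\ge3$, the first two are not isomorphic.

Formal actions of semisimple Lie algebras linearise at a fixed point. The equivariant Darboux theorem then gives
$$X=X_0\times T^*Hom_E(U,B),$$
with trivial action on $X_0$, for an $E$-vector space $U$ of some dimension $s$. Let $u_B:U\to B$ and $v_B:B\to U$ be the coordinates of the second factor. The moment map of a semisimple algebra is unique. So after adding a scalar function to $A$, we have $A_{BB}=u_Bv_B$.

This block has an eigenspace of dimension at least $d-s_0\ge2$. The non-zero eigenvalues of a generic product $u_Bv_B$ are simple, so that eigenspace is the kernel. Hence
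$$s\le s_0\le d-2.$$

*iv) The whole moment map factors.* Since $s\le d-2$, the first fundamental theorem of invariant theory for $SL(B)$ involves no determinants. It gives
$$A_{BC}=u_B\beta,\qquad A_{CB}=\alpha v_B.$$
Here $\beta:C\to U$ and $\alpha:U\to C$ are formal functions on $X_0$ and of the matrix $v_Bu_B\in gl(U)$. The entries of this matrix are independent.

Put $\widehat X=X_0\times T^*Gl(U)$, completed at the zero covector over the identity. Then
$$X=(\widehat X\times T^*Hom_E(U,B))/\!\!/gl(U).$$
The identification uses the slice of the zero level on which the group coordinate is $1$. On this slice the momentum coordinate is $\pm v_Bu_B$. So $\alpha,\beta$ extend uniquely to $gl(U)$-equivariant functions on $\widehat X$, and we may compute the brackets of $u_B\beta$ and $\alpha v_B$ before reduction.

Work over $\bar F$. The entries of $A_{BC}$ commute among themselves, as do those of $A_{CB}$. Entries from different conjugate factors also commute. Since $u_B$ is generically injective and $v_B$ generically surjective, the corresponding brackets among entries of $\alpha,\beta$ vanish.

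Within one factor, fix indices $i,j$ of $C$. Let $\Delta$ be the $s\times s$ matrix of the brackets $\{\beta_{\sigma i},\alpha_{j\tau}\}$, less their constant values on $T^*Hom(U,C)$. The commutation relation between $A_{BC}$ and $A_{CB}$ becomes
$$u_B\,\Delta\,v_B=\pm(\alpha\beta-A_{CC})_{ji}\cdot1_B.$$
The left side has rank at most $s<d$, so both sides vanish. Thus $\alpha,\beta$ satisfy the canonical relations, and $A_{CC}=\alpha\beta$.

By Darboux's theorem, $\widehat X=X_1\times T^*Hom_E(U,C)$, where the functions on $X_1$ are those commuting with $\alpha,\beta$. By equivariance, the moment map of $gl(U)$ is the standard one on the second factor plus a moment map on $X_1$. Combining $B$ and $C$, we find
$$X=(X_1\times T^*Hom_E(U,V_E))/\!\!/gl(U),\tag{3.5}$$
with $sl(V_E)$ acting in the standard way on the second factor.

*v) Castling.* Use the trace of $E/F$ to identify $Hom_E(U,V_E)$ with $Hom_F(U,V)$. The base point then has $F$-linear components $u:U\to V$ and $v:V\to U$. The product $uv$ is scalar, and $gl(U)\oplus sl(V)$ acts freely at the base point.

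We claim that $u$ is surjective or $v$ is injective. Otherwise $uv=0$, and the traceless elements of $Hom(V/\operatorname{im}u,\ker v)$ fix the point. This space must then be a line, so $u$ and $v$ both have rank $r-1$. Then $Ns\ge2r-2$, contradicting (3.4).

Exchanging $u$ and $v$ and passing to duals if necessary, suppose that $u$ is surjective. Put $r'=Ns-r\ge0$. By (3.4), $r'<r$. Since $r'\equiv-r$, we have $r'\not\equiv0,\pm1$, and in particular $r'\ge2$.

Near $u$, the quotient $Hom_F(U,V)/SL(V)$ is the cone of non-zero decomposable elements of $\Lambda_F^rU^*$. Under $\Lambda_F^rU^*\simeq\Lambda_F^{r'}U$, the same cone is the quotient of the injective maps $F^{r'}\to U$ by $SL_{r'}$. This identification is equivariant if $x\in gl(U)$ acts on these maps through $x-(\operatorname{tr}_Fx)/r'$.

Taking cotangent bundles, we get an $F$-point of $X_1\times T^*Hom_F(F^{r'},U)$ at which $gl(U)\oplus sl_{r'}(F)$ acts freely, with zero moment. Now $Hom_F(F^{r'},U)=Hom_E(E^{r'},U)$ carries an action of $sl_{r'}(E)$ commuting with that of $gl(U)$. So
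$$X'=(X_1\times T^*Hom_E(E^{r'},U))/\!\!/gl(U)$$
has a Hamiltonian action of $sl_{r'}(E)$. By (3.5) its dimension is
$$2(r^2-1)+2Ns(r'-r)=2(r'^2-1).$$
It is an $r'$-germ, contrary to the minimality of $r$. ∎

### c) The largest families

The Corollary follows from Theorems 1 and 2 and the next lemma.

**Lemma (3.6)** *Let $\Theta'\subset\Theta$ be a subspace, each member of which vanishes on some fibre. Then either $\Theta'\subset W_\nu$ for some $\nu$, or $\dim\Theta'\le n+3$.*

**Proof:** Suppose that the evaluation $\theta\mapsto(a(\nu),b(\nu))$ is non-zero on $\Theta'$ for every $\nu$. If its generic rank were two, the union of its kernels would have dimension less than $\dim\Theta'$. So its rank is one, and $a\hat b=\hat ab$ for any two members $a+bz$, $\hat a+\hat bz$. Then either $b=0$ throughout $\Theta'$, or $\theta\mapsto b$ is injective. ∎

**Remark:** Let $r=Nk+1$ with $k\ge1$. The inequalities (3.4) still hold, and the proof of Theorem (3.2) still yields $Ns_0\ge r$. So $s_0\ge k+1$, and (3.3) gives $k\ge N-3$. Hence Theorem 2(i), and the optimum $n+4$, also hold for $r\equiv1$ with $r<N^2-3N+1$. The ranks which we leave open are
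$$r\equiv-1,\quad r<N^2-1;\qquad\qquad r\equiv1,\quad N^2-3N+1\le r<(N^2-1)^2.$$
For these the optimum lies between $n+4$ and $n+6$. Proposition (3.1) cannot exclude them all. For $r=N-1$, the stabiliser of a generic line in $E^r$ is a complement.

## 4. Explicit formulae: rank $n+2$.

For $r=N$, take $k=1$ and $u_0(\lambda)=(1,\lambda,\dots,\lambda^{N-1})^T$. Define a matrix $\Gamma(\xi,\mu)\in gl_r$ and a tensor $\tau_b\in gl_r\otimes gl_r$ by the polynomial identities
$$\Gamma(\xi,\mu)\,u_0(\nu)=\frac{\psi(\nu)\xi u_0(\mu)-\psi(\mu)\xi u_0(\nu)}{\nu-\mu},$$
$$\tau_b\,\big(u_0(\lambda)\otimes u_0(\mu)\big)=\kappa\,\big(u_0(\lambda)\otimes u_0(\mu)-u_0(\mu)\otimes u_0(\lambda)\big).$$
The invariant extension of the covector $(\xi,\mu)$ has $\sum e=-c$. With $c=[\phi(\mu),\xi]$ and $c'=[\phi(\lambda),\xi']$, formula (2.7) therefore gives
$$\begin{aligned}\{\operatorname{tr}\xi'\phi(\lambda),\operatorname{tr}\xi\phi(\mu)\}_{a+bz}={}&\frac{b(\lambda,\mu)\operatorname{tr}c'c-\operatorname{tr}(c'\psi(\mu)\xi)-\operatorname{tr}(c\psi(\lambda)\xi')}{\lambda-\mu}\\&-\operatorname{tr}(c'\Gamma(\xi,\mu))+\operatorname{tr}(c\,\Gamma(\xi',\lambda))+\tau_b(c',c).\end{aligned}\tag{4.1}$$

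For example, (4.1) is a nine-dimensional linear family of Poisson brackets on the cubic $5\times5$ matrix polynomials, and it contains a lift of $\theta=1+\lambda^5+\lambda z$. By Theorem 2, the same $\theta$ has no Poisson lift to the cubic matrix polynomials of size $2,3,7,8,12,13,\dots$
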